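# A Tsen–Lang theorem for non-archimedean analytic curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In 1933 Tsen proved that a form over the function field of a complex curve has a non-trivial zero as soon as its number of variables exceeds its degree. Following Lang, one calls a field $C_i$ if every form of degree $d$ in more than $d^i$ variables over it has a non-trivial zero. Lang and Nagata [La], [Na] showed that the function field of a curve over a $C_i$ field is $C_{i+1}$; see [CT, §5] for a survey.

For example, let $F$ be the completion of the maximal unramified extension of $\mathbb Q_p$. This field is $C_1$ by [La]. Hence every form of degree $d$ in more than $d^2$ variables with coefficients in $F[y]$ has a non-trivial zero. The form
$$\sum_{0\le a,b<d}p^a y^b X_{ab}^d \tag{1}$$
shows that the bound is sharp.

In this paper we replace polynomials by convergent power series. Let $F$ be a complete discretely valued field of characteristic zero, with valuation ring $\mathcal O$, uniformizer $\pi$ and arbitrary residue field. Put
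$$A=\Big\{\sum_{j\ge0}a_jy^j : a_j\in\mathcal O,\ a_j\to0\Big\},\qquad K=\operatorname{Frac}A .$$
The field of meromorphic functions on an integral affinoid curve over $F$ is a finite extension of $K$. The problem is whether Lang's bound $d^{i+1}$ holds over such fields when $F$ is $C_i$.

Quadratic forms over analytic curves were studied by Mehmeti [Me], who extended the patching method of Harbater, Hartmann and Krashen [HHK]. Quadratic forms over two-dimensional henselian local rings are treated in [COP]. Patching relies on a transitive group action, which a hypersurface of higher degree does not have. As far as we know, Lang's bound over $K$ was not known for nonsingular forms of any degree $d\ge3$.

We prove the following statement in Corollaries 6.2 and 6.3.

> *Suppose that $F$ is $C_i$, and let $K'$ be a finite extension of $K$. Every nonsingular system of $r$ forms of degree $d$ in more than $rd^{i+1}$ variables over $K'$ has a non-trivial zero. So does every cubic form, singular or not, in more than $3^{i+1}$ variables.*

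We do not settle the case of arbitrary singular forms of degree $d\ge4$. Our result therefore falls short of saying that $K$ is $C_{i+1}$.

The main results are Theorems 5.1 and 6.1. Theorem 6.1 is a transfer principle. It says that a smooth projective family of rationally connected varieties whose members have points over all algebraic curves over $F$ also has this property over affinoid curves.

To explain Theorem 5.1, truncate the coefficients of a form $G$ of degree $d$ over $A$ and apply the Lang–Nagata theorem. This gives a vector $\mathbf x\ne0$ with
$$G(\mathbf x)\in\pi^N\mathfrak a^d,$$
where $\mathfrak a$ is the ideal generated by the coordinates of $\mathbf x$. Over a discrete valuation ring, as in Greenberg's theorem [Gr], one would divide by a generator of $\mathfrak a$ and then lift. But $A$ has dimension two. The ideal $\mathfrak a$ need not be principal, and we have no control over it as $N$ grows.

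Theorem 5.1 is a form of Hensel's lemma in which the required precision does not depend on $\mathfrak a$. After blowing up $\mathfrak a$, the obstruction to a step of Newton's iteration is a cohomology class on the exceptional curves. We remove it by allowing corrections with simple poles, and we make sense of these poles by moving along rational curves. This is a version of the method of attaching teeth to a curve, due to Kollár, Miyaoka and Mori [KMM1] and used in [GHS]. We combine it with Kollár's theorem on rational curves over large fields [Ko2] and with Elkik's lifting lemma [El].

## 2. Lifting and tangent vectors

A variety is called *rationally connected* if it is so over an algebraic closure of its ground field.

In Sections 2–5 we fix a non-zero element $t\in\pi A$ and a closed subscheme $\mathcal Z\subset\mathbb P^n_A$, defined by forms $G_\nu$ of degrees $d_\nu$. We *assume that $Z=\mathcal Z[1/t]$ is smooth over $A[1/t]$, with rationally connected fibres of dimension $\rho\ge1$.* We write $\mathcal Z_i$ for the affine chart $X_i=1$ of $\mathcal Z$, and $\Omega=\Omega^1_{\mathcal Z/A}$.

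The ring $A$ is a regular domain of dimension two and is $t$-adically complete. We call an $A$-algebra $R$ *adic* if it is $t$-adically complete and $t$ is not a zero divisor in $R$.

**Lemma 2.1** (Elkik [El, Lemme 1]; see also [GR, §5.4]). *Let $X\to X'$ be a morphism of affine $A$-schemes of finite type which is smooth after inverting $t$. There is an integer $c\ge1$ with the following property. Let $R$ be adic, $j>2c$ and $x'\in X'(R)$. If $x\in X(R/t^j)$ lies above $x'$, then there is $\tilde x\in X(R)$ above $x'$ with $\tilde x\equiv x \pmod{t^{j-c}}$.*

The integer $c$ does not depend on $R$. It suffices that $t^c$ lie in the Jacobian ideal of a presentation of $X$ over $X'$.

**Corollary 2.2.** *There is an integer $c\ge1$ such that, for $R$ adic and $j>2c$, every point of $\mathcal Z(R/t^j)$ is congruent modulo $t^{j-c}$ to a point of $\mathcal Z(R)$.*

*Proof.* Let $\mathcal J$ be the affine scheme of idempotent matrices of rank one whose image is a point of $\mathcal Z$. The map $\mathcal J\to\mathcal Z$ is a torsor under a vector bundle. It is therefore smooth, and surjective on points with values in any ring. Apply Lemma 2.1 to $\mathcal J\to\operatorname{Spec}A$. ∎

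For $R$ adic and $z\in\mathcal Z(R)$ put
$$T_z=\operatorname{Hom}(z^*\Omega,R),\qquad T_{z,h}=\operatorname{Hom}(z^*\Omega,R/t^h).$$
The second module depends only on $z$ modulo $t^h$. For $j\ge h$, the points of $\mathcal Z(R/t^{j+h})$ congruent to $z$ modulo $t^j$ correspond bijectively to the elements $\theta\in T_{z,h}$. We denote them by $z+t^j\theta$. In the coordinates of a chart $\mathcal Z_i$ this is ordinary addition.

## 3. Rational curves with bounded denominators

A field $\kappa$ is *large* if every irreducible $\kappa$-variety with a smooth $\kappa$-point has a dense set of $\kappa$-points. Fields with a non-trivial henselian valuation are large; see [Ko2, 2.3]. A morphism $\gamma$ from $\mathbb P^1$ to a smooth variety $X$ is *very free* if $\gamma^*T_X$ is ample.

**Lemma 3.1.** *Let $X$ be a smooth projective rationally connected variety over a large field $\kappa$ of characteristic zero, and let $z\in X(\kappa)$. The tangent space at $z$ is spanned by the vectors $\gamma'(0)$, where $\gamma$ runs over the very free curves defined over $\kappa$ with $\gamma(0)=z$.*

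*Proof.* One such curve $\gamma$ exists by Kollár's theorem [Ko2, Theorem 1.4 and Remark 1.10]. The scheme of morphisms sending $0$ to $z$ is smooth at $\gamma$, with tangent space $H^0(\gamma^*T_X(-1))$. Since $H^1(\gamma^*T_X(-2))=0$, the map $\gamma\mapsto\gamma'(0)$ has surjective differential there. It is thus dominant on the component containing $\gamma$. The $\kappa$-points of that component are dense, and being very free is an open condition. ∎

We need integral models of the spaces of such curves. For $e\ge1$ and $0\le i\le n$, let $M_{e,i}$ be the affine $A$-scheme of tuples
$$\mathbf p(s)=(p_0(s),\dots,p_n(s))$$
of polynomials of degree at most $e$ such that $p_i(0)=1$ and $G_\nu(\mathbf p(s))=0$ for all $\nu$. Let $M^\circ_{e,i}\subset M_{e,i}[1/t]$ be the open subscheme on which $\mathbf p$ defines a very free curve of degree $e$ in a fibre of $Z$. Evaluation at $s=0$ is a smooth morphism $M^\circ_{e,i}\to Z$, because $H^1(\gamma^*T(-1))=0$ for very free $\gamma$ [Ko1, II.1.7, II.3.5].

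Cover $M^\circ_{e,i}$ by finitely many principal open subsets $\{g\ne0\}$ of $M_{e,i}[1/t]$, with $g$ regular on $M_{e,i}$. For $a\ge0$ define the affine scheme
$$H_{e,i,g,a}=\{(\mathbf p,g')\in M_{e,i}\times\mathbb A^1 : g(\mathbf p)\,g'=t^a\}.$$
There are countably many such schemes. A finite disjoint union $H$ of them will be called a *family of curves*. On each piece, evaluation at $0$ is a morphism to $\mathcal Z_i$ to which Lemma 2.1 applies.

A point $\gamma$ of $H_{e,i,g,a}$ has an expansion in the coordinates of $\mathcal Z_i$,
$$\gamma(s)=\mathbf p(s)/p_i(s)=\gamma(0)+\xi(\gamma)\,s+\sum_{k\ge2}\gamma_k s^k . \tag{2}$$
Its coefficients are regular functions on $H_{e,i,g,a}$, and $\xi(\gamma)\in T_{\gamma(0)}$.

**Proposition 3.2.** *There are a family of curves $H$ and an integer $c$ with the following property. Let $V$ be an adic $A$-algebra which is a discrete valuation ring, let $z\in\mathcal Z(V)$ and $h\ge1$. Then $t^cT_{z,h}$ is contained in the span of the vectors $\xi(\gamma)$ with $\gamma\in H(V)$ and $\gamma(0)=z$.*

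*Proof.* The $\rho$-th Fitting ideal of $\Omega$ contains a power $t^{c_0}$. This power kills the torsion of $z^*\Omega$, so $t^{c_0}T_{z,h}$ lies in the image of $T_z$. Hence it suffices to prove the statement with $T_z$ in place of $T_{z,h}$.

We use an ultraproduct, as in [BDLD]. Let $H^{(m)}$ be the union of the first $m$ schemes $H_{e,i,g,a}$ in some enumeration. If the statement is false, then for each $m$ there is a pair $(V_m,z_m)$ for which it fails with $H=H^{(m)}$ and $c=m$. Let $(V^*,z^*)$ be the ultraproduct of these pairs along a non-principal ultrafilter. Then $V^*$ is a henselian valuation ring, $t$ is a non-zero non-unit in it, and $z^*\in\mathcal Z_i(V^*)$ for some $i$.

Put $\mathfrak p=\bigcap_j t^jV^*$. The ring $V^*[1/t]=V^*_{\mathfrak p}$ is henselian and local. Its residue field $\kappa$ contains $F$ and is the fraction field of the non-trivial henselian valuation ring $V^*/\mathfrak p$. So $\kappa$ is large.

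By Lemma 3.1 there are $\rho$ very free curves over $\kappa$ through the image of $z^*$ whose tangent vectors form a basis. Evaluation at $0$ is smooth and $V^*[1/t]$ is henselian. These curves therefore lift to points of schemes $M^\circ_{e,i}$ over $V^*[1/t]$, with value $z^*$ at $s=0$.

Replace $s$ by $t^bs$ with $b$ large. The tuples $\mathbf p$ then have coefficients in $V^*$. Each of them lies, over the local ring $V^*[1/t]$, in one of the chosen open sets $\{g\neq0\}$. Thus $g(\mathbf p)$ divides a power of $t$ in $V^*$. We obtain a family of curves $H$ and points $\gamma^{(1)},\dots,\gamma^{(\rho)}\in H(V^*)$ above $z^*$ whose tangent vectors generate $T_{z^*}[1/t]$.

The module $T_{z^*}$ is the kernel of a matrix over a valuation ring, so it is finitely generated. Hence
$$t^cT_{z^*}\subset\sum_l V^*\xi(\gamma^{(l)})$$
for some $c$. For fixed $H$ and $c$, the existence of such $\gamma^{(l)}$ is a first-order statement. By Łoś's theorem it holds for infinitely many of the pairs $(V_m,z_m)$. This contradicts their choice. ∎

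From now on we fix $H$ as in Proposition 3.2. We also fix an integer $c\ge1$ which serves in that proposition, in Corollary 2.2, and in Lemma 2.1 for the evaluation maps of all pieces of $H$. Put
$$h=2c+1,\qquad N=5c+1. \tag{3}$$
These numbers depend only on $\mathcal Z$ and $t$.

## 4. Polar parts

**Definition 4.1.** An *approximate point* of $\mathcal Z$ is a non-zero vector $\mathbf x\in A^{n+1}$ such that
$$G_\nu(\mathbf x)\in t^N\mathfrak a^{d_\nu}\quad\text{for all }\nu,$$
where $\mathfrak a=(x_0,\dots,x_n)$.

Let $\mathbf x$ be an approximate point. By successively blowing up closed points we obtain a regular scheme $Y$, projective over $A$, on which $\mathfrak a\mathcal O_Y$ is invertible. Write $Y_j\subset Y$ for the subscheme $t^j=0$. It has dimension one and contains all exceptional curves, since every maximal ideal of $A$ contains $\pi$.

The vector $\mathbf x$ defines a morphism $Y\to\mathbb P^n_A$. By Definition 4.1 it restricts to a morphism
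$$\sigma:Y_N\to\mathcal Z .$$
Consider the coherent sheaf $\mathcal T=\mathcal Hom(\sigma^*\Omega,\mathcal O_{Y_h})$ on $Y_h$.

Call a closed point $P\in Y$ *ordinary* if it lies on an exceptional curve $E$ and on no other component of $Y_1$. For each such point choose $u_P\in\mathcal O_{Y,P}$ which restricts to a uniformizer on $E$. Put
$$R_P=\widehat{\mathcal O}_{Y,P},\qquad R_P'=\text{the $t$-adic completion of }R_P[1/u_P].$$

Let $\mathcal P$ be a finite set of ordinary points which meets every exceptional curve. The irreducible components of $U_j=Y_j\setminus\mathcal P$ are affine, so $U_j$ is affine. Put
$$R_U=\varprojlim_j\Gamma(U_j,\mathcal O).$$
The rings $R_U$, $R_P$ and $R'_P$ are adic, and $R_U/t^j=\Gamma(U_j,\mathcal O)$. There are natural maps $R_U\to R_P'\leftarrow R_P$.

If $R$ is one of these three rings, then $\operatorname{Spec}R/t^h$ is flat over $Y_h$. The module $\mathcal T(R)$ of sections of the pull-back of $\mathcal T$ therefore equals $T_{z,h}$ for any $z\in\mathcal Z(R)$ with $z\equiv\sigma\pmod{t^h}$.

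**Proposition 4.2.** *One can choose $\mathcal P$, and points $\gamma^0_P\in H(R_P/t^{N-c})$ above $\sigma$ for $P\in\mathcal P$, so that the following holds with $\xi_P=\xi(\gamma_P^0)$. For all $\varepsilon_P\in\mathcal T(R_P')$ there are $\theta_U\in\mathcal T(R_U)$, $\theta_P\in\mathcal T(R_P)$ and $\omega_P\in R_P$ such that*
$$t^c\varepsilon_P=\theta_P-\theta_U+\frac{\omega_P}{u_P}\,\xi_P\qquad\text{for all }P\in\mathcal P. \tag{4}$$

*Proof.* Let $E$ be an exceptional curve with generic point $\eta$, and let $V=\widehat{\mathcal O}_{Y,\eta}$. By Corollary 2.2 there is $z\in\mathcal Z(V)$ with $z\equiv\sigma\pmod{t^{N-c}}$. By Proposition 3.2 there is a non-empty finite set of curves $\gamma\in H(V)$ through $z$ whose tangent vectors span a submodule of $\mathcal T_\eta$ containing $t^c\mathcal T_\eta$.

The reductions of these curves modulo $t^{N-c}$ extend to morphisms $W\to H$ above $\sigma$, where $W$ is an open neighbourhood of $\eta$ in $Y_{N-c}$. We may assume that all closed points of $W$ are ordinary points on $E$.

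For each of these curves let $\mathcal G_{E,\gamma}\subset\mathcal T$ be the coherent subsheaf of sections which are supported on $E$ and which are multiples of $\xi(\gamma)$ on $W$. After shrinking $W$ we may assume that $\mathcal G_{E,\gamma}$ has no associated closed point in $W$.

Let $\Sigma$ be a finite set of closed points of $W$. Let $D$ be the Cartier divisor on $Y_h$ with support $\Sigma$ and with local equation $u_P$ at $P\in\Sigma$. The sheaf $\mathcal G_{E,\gamma}$ has a finite filtration whose quotients are coherent sheaves on the regular projective curve $E$. By Riemann–Roch,
$$H^1(\mathcal G_{E,\gamma}(D))=0$$
as soon as $\Sigma$ has enough elements. The connecting map of the sequence
$$0\to\mathcal G_{E,\gamma}\to\mathcal G_{E,\gamma}(D)\to\mathcal G_{E,\gamma}(D)|_D\to0$$
is then surjective. In other words, every class in $H^1(\mathcal G_{E,\gamma})$ is represented by polar parts $\omega_P\,\xi(\gamma)/u_P$ at the points $P\in\Sigma$.

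Choose such a set $\Sigma_{E,\gamma}\ne\emptyset$ for every pair $(E,\gamma)$, with all these sets disjoint. Let $\mathcal P$ be their union. For $P\in\Sigma_{E,\gamma}$ let $\gamma^0_P$ be given by $\gamma$.

Let $\mathcal Q$ be the cokernel of $\bigoplus\mathcal G_{E,\gamma}\to\mathcal T$. The support of $t^c\mathcal Q$ contains no exceptional curve. It is therefore finite over $A$, and so it is affine. Multiplication by $t^c$ on $H^1(\mathcal Q)$ factors through $H^1(t^c\mathcal Q)=0$. Since $Y_h$ has dimension one, the sequence
$$\bigoplus H^1(\mathcal G_{E,\gamma})\to H^1(\mathcal T)\to H^1(\mathcal Q)$$
is exact. Hence every class in $t^cH^1(\mathcal T)$ is represented by polar parts $\omega_P\xi_P/u_P$ with $P\in\mathcal P$.

Finally we use the local cohomology sequence
$$\mathcal T(R_U)\to\bigoplus_{P\in\mathcal P}H^1_P(\mathcal T)\to H^1(Y_h,\mathcal T),$$
in which $H^1_P(\mathcal T)$ is the cokernel of $\mathcal T(R_P)\to\mathcal T(R_P')$. We can choose the $\omega_P$ so that $(t^c\varepsilon_P-\omega_P\xi_P/u_P)_P$ maps to zero in $H^1(Y_h,\mathcal T)$. This element then comes from $\mathcal T(R_U)$, which gives (4). ∎

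The size of $\mathcal P$ depends on $\mathbf x$ and may be very large. What matters is that the exponent $c$ in (4) does not.

## 5. Hensel's lemma with base points

We can now prove the first main result.

**Theorem 5.1.** *Let $\mathcal Z$ and $t$ be as in Section 2, and let $N$ be as in (3). Suppose that there is a non-zero vector $\mathbf x\in A^{n+1}$ with*
$$G_\nu(\mathbf x)\in t^N(x_0,\dots,x_n)^{d_\nu}\quad\text{for all }\nu .$$
*Then $\mathcal Z(K)\ne\emptyset$.*

*Proof.* We keep the notation of Section 4, with $\mathcal P$ and $\gamma_P^0$ as in Proposition 4.2. By a *solution of level $j$* we mean a collection
$$z_U\in\mathcal Z(R_U),\qquad\gamma_P\in H(R_P),\qquad w_P\in t^hR_P\qquad(P\in\mathcal P)$$
such that $z_U\equiv\sigma$ and $\gamma_P\equiv\gamma_P^0$ modulo $t^h$, and
$$z_U\equiv\gamma_P(w_P/u_P)\pmod{t^j}\quad\text{in }\mathcal Z(R_P')\quad\text{for all }P. \tag{5}$$
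The right-hand side is defined by (2), since $w_P/u_P\in t^hR_P'$.

*The first approximation.* Corollary 2.2 gives points $z_U\in\mathcal Z(R_U)$ and $z_P\in\mathcal Z(R_P)$ congruent to $\sigma$ modulo $t^{N-c}$. Lemma 2.1 gives $\gamma_P\in H(R_P)$ with $\gamma_P(0)=z_P$ and $\gamma_P\equiv\gamma_P^0\pmod{t^{N-2c}}$. Taking $w_P=0$, we obtain a solution of level $N-c=4c+1$.

*The iteration.* Suppose that we have a solution of level $j\ge4c+1$. Put
$$z_P=\gamma_P(0),\qquad s_P=w_P/u_P,\qquad l=j-c .$$
Then $l-c\ge h$ and $l-c+h=j+1$. At $P$ we work in the chart belonging to the piece of $H$ that contains $\gamma_P$. By (5),
$$z_U\equiv\gamma_P(s_P)+t^j\varepsilon_P\pmod{t^{j+h}}$$
with $\varepsilon_P\in\mathcal T(R_P')$. Choose $\theta_U,\theta_P,\omega_P$ as in (4).

The expressions $z_U+t^l\theta_U$ and $z_P+t^l\theta_P$ are points of $\mathcal Z$ modulo $t^{l+h}$. By Corollary 2.2 there are $\tilde z_U\in\mathcal Z(R_U)$ and $\tilde z_P\in\mathcal Z(R_P)$ with
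$$\tilde z_U\equiv z_U+t^l\theta_U,\qquad\tilde z_P\equiv z_P+t^l\theta_P\pmod{t^{j+1}} .$$
Modulo $t^l$ the curve $\gamma_P$ lies above $\tilde z_P$. By Lemma 2.1 there is $\tilde\gamma_P\in H(R_P)$ with
$$\tilde\gamma_P(0)=\tilde z_P,\qquad\tilde\gamma_P\equiv\gamma_P\pmod{t^{l-c}} .$$
Put $\tilde w_P=w_P+t^l\omega_P$ and $\tilde s_P=\tilde w_P/u_P$.

We compare $\tilde\gamma_P(\tilde s_P)$ with $\gamma_P(s_P)$ by means of (2). Both $s_P$ and $\tilde s_P$ are divisible by $t^h$. Replacing $\gamma_P$ by $\tilde\gamma_P$ therefore changes the terms of positive degree by multiples of $t^{l-c+h}=t^{j+1}$. Replacing $s_P$ by $\tilde s_P$ changes the terms of degree at least two by multiples of $t^{l+h}$. Since $\xi(\gamma_P)\equiv\xi_P\pmod{t^h}$, we find
$$\tilde\gamma_P(\tilde s_P)\equiv\gamma_P(s_P)+t^l\Big(\theta_P+\frac{\omega_P}{u_P}\xi_P\Big)\pmod{t^{j+1}} .$$
It now follows from (4) that
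$$\tilde z_U-\tilde\gamma_P(\tilde s_P)\equiv t^l\Big(t^c\varepsilon_P+\theta_U-\theta_P-\frac{\omega_P}{u_P}\xi_P\Big)\equiv0\pmod{t^{j+1}} .$$

The new data agree with the old ones modulo $t^{j-2c}$, and in particular modulo $t^h$. They form a solution of level $j+1$. The iteration converges $t$-adically, and in the limit
$$z_U=\gamma_P(w_P/u_P)\quad\text{in }\mathcal Z(R_P')\quad\text{for all }P\in\mathcal P. \tag{6}$$

*Gluing.* The point $z_U$ is a direct summand $L_U\subset R_U^{n+1}$ of rank one on which all $G_\nu$ vanish. Let $\mathbf p$ be the tuple of polynomials of degree at most $e$ that belongs to $\gamma_P$, and put
$$\mathbf x_P=u_P^{\,e}\,\mathbf p(w_P/u_P)\in R_P^{n+1}.$$
Then $G_\nu(\mathbf x_P)=0$. Over $R'_P$ one coordinate of $\mathbf x_P$ is a unit, and by (6) this vector generates $L_U\otimes R_P'$.

For each $j$ we can therefore glue $L_U/t^j$ to the free modules of rank one over the rings $R_P/t^j$, identifying their generators with $\mathbf x_P$. This is formal gluing along $u_P=0$; see [BL]. It gives invertible sheaves $\mathcal L_j$ on $Y_j$ and maps
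$$\iota_j:\mathcal L_j\to\mathcal O_{Y_j}^{\,n+1},\qquad G_\nu(\iota_j)=0,$$
which are compatible as $j$ varies and are non-zero on $U_j$.

The scheme $Y$ is projective over the $t$-adically complete ring $A$. By Grothendieck's existence theorem [EGA, 5.1.4], this system comes from an invertible sheaf $\mathcal L$ on $Y$ and a non-zero map $\iota:\mathcal L\to\mathcal O_Y^{n+1}$ with $G_\nu(\iota)=0$. At the generic point of $Y$ this is a point of $\mathcal Z(K)$. ∎

**Remark 5.2.** The vector $\mathbf x_P$ vanishes at $P$. Thus the exact solution may have new base points at the points of $\mathcal P$. In the last step it is essential that the $\gamma_P$ are rational curves. Had we used arbitrary formal curves in (2), the poles in $u_P$ could not have been cleared.

## 6. From algebraic to analytic curves

Our second main result is the following.

**Theorem 6.1.** *Let $B$ be a scheme of finite type over $F$, and let $X\to B$ be a smooth projective morphism with rationally connected fibres. Suppose that $X(L)\to B(L)$ is surjective for every finite extension $L$ of $F(y)$. Then $X(K')\to B(K')$ is surjective for every finite extension $K'$ of $K$.*

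*Proof.* Let $v\in B(K')$. We may assume that the fibre $X_v$ has positive dimension. The coordinates of $v$ are algebraic over a field generated over $F(y)$ by finitely many elements of $A$. Hence $v$ is defined over a subfield $K_0\subset K'$ which is finite over
$$K_1=F(y,\beta_1,\dots,\beta_m),$$
where $\beta_1,\dots,\beta_m\in A$ are algebraically independent over $F(y)$.

We identify $K_1$ with the fraction field of the polynomial ring $\Lambda=\mathcal O[y,b_1,\dots,b_m]$ by $b_j\mapsto\beta_j$. Choose a non-zero $\Delta\in\pi\Lambda$ such that $K_0$ is the fraction field of a finite étale $\Lambda[1/\Delta]$-algebra $\Lambda'$, and such that $v$ extends to a morphism $\operatorname{Spec}\Lambda'\to B$.

Let $W$ be the Weil restriction of $X\times_B\operatorname{Spec}\Lambda'$ from $\Lambda'$ to $\Lambda[1/\Delta]$. It is smooth and projective. Its geometric fibres are products of geometric fibres of $X\to B$, so they are rationally connected. Embed $W$ in a projective space $\mathbb P^n$, with homogeneous equations $G_\nu(\mathbf b;\mathbf X)$ of degrees $d_\nu$ whose coefficients lie in $\Lambda$.

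Put $t=\Delta(y,\boldsymbol\beta)$. This is a non-zero element of $\pi A$. The forms $G_\nu(\boldsymbol\beta;\mathbf X)$ define a scheme $\mathcal Z$ satisfying the assumptions of Section 2. Let $N$ be the corresponding integer (3).

By Weierstrass preparation, $t$ is a unit times $\pi^ag$, with $g\in\mathcal O[y]$ monic. Divide $\beta_j$ by $g^N$ with remainder, and approximate the quotient by a polynomial modulo $\pi^{aN}$. This gives $\boldsymbol\beta'\in\mathcal O[y]^m$ with
$$\boldsymbol\beta'\equiv\boldsymbol\beta\pmod{t^N}.$$
Then $\Delta(y,\boldsymbol\beta')\equiv t\pmod{t^N}$. Since $N\ge2$, we have $\Delta(y,\boldsymbol\beta')\neq0$.

The fibre of $\Lambda'$ at $\mathbf b=\boldsymbol\beta'$ is a product of finite extensions of $F(y)$. By hypothesis, the fibre of $W$ at $\boldsymbol\beta'$ therefore has an $F(y)$-point. Represent it by a non-zero vector $\mathbf x\in\mathcal O[y]^{n+1}$. Then
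$$G_\nu(\boldsymbol\beta;\mathbf x)=G_\nu(\boldsymbol\beta;\mathbf x)-G_\nu(\boldsymbol\beta';\mathbf x)\in t^N(x_0,\dots,x_n)^{d_\nu}.$$
By Theorem 5.1 the set $\mathcal Z(K)=X_v(K_0\otimes_{K_1}K)$ is non-empty. The multiplication map $K_0\otimes_{K_1}K\to K'$ gives a point of $X_v(K')$. ∎

We call a system of $r$ forms *nonsingular* if it defines a smooth subscheme of codimension $r$ in projective space.

**Corollary 6.2.** *Suppose that $F$ is $C_i$, and let $K'$ be a finite extension of $K$. Every nonsingular system of $r$ forms of degree $d$ in $n>rd^{i+1}$ variables over $K'$ has a non-trivial zero.*

*Proof.* The case $d=1$ is linear algebra, so let $d\ge2$. Let $X\to B$ be the universal family over the space of nonsingular systems. Since $n>rd$, its fibres are smooth Fano varieties. They are rationally connected by [Ca], [KMM2].

Every finite extension $L$ of $F(y)$ is $C_{i+1}$. Over such a field, $r$ forms of the same degree $d$ in more than $rd^{i+1}$ variables have a common non-trivial zero [La], [Na]. Now apply Theorem 6.1. ∎

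**Corollary 6.3.** *Under the same assumptions, every cubic form in $n>3^{i+1}$ variables over $K'$ has a non-trivial zero.*

*Proof.* Let $C$ be the cubic hypersurface. If $C$ is geometrically a cone, its vertex is a non-empty linear space defined over $K'$, and we are done. If the form has a linear factor over an algebraic closure, then either it has one over $K'$, or it is a product of three linear forms. In the second case $C$ is a cone, because $n>3$.

So assume that $C$ is geometrically integral and is not a cone. Over an algebraic closure it is either smooth and Fano, or it is rational by projection from a double point. Hence a projective resolution $\tilde C\to C$ is rationally connected. We choose the resolution to be an isomorphism over the smooth locus.

Spread out $\tilde C\to C$ over a scheme $B$ of finite type over $F$, so that all these properties hold in every fibre. Let $L$ be finite over $F(y)$ and $v\in B(L)$. The cubic $C_v$ has an $L$-point, since $L$ is $C_{i+1}$. If this point is singular, it is a double point, and projection from it shows that $C_v$ is rational over $L$. In both cases $C_v$ has a smooth $L$-point, so $\tilde C_v(L)\ne\emptyset$. Theorem 6.1 gives $\tilde C(K')\neq\emptyset$. ∎

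**Remark 6.4.** Corollary 6.2 also covers hypersurfaces of degree $d$ in more than $d^{i+1}$ variables whose singular locus has codimension greater than $d^{i+1}$ in projective space. A general linear subspace of dimension $d^{i+1}$ meets such a hypersurface in a nonsingular one.

For arbitrary singular forms our argument does not apply. The zeros supplied by the Lang–Nagata theorem may lie on strata that are not rationally connected.

## 7. Example

Let $F$ again be the completed maximal unramified extension of $\mathbb Q_p$, with $\pi=p$. Here $p$ is any prime. Corollary 6.2 applies with $i=1$. The bound $d^2$ is sharp, because (1) has no non-trivial zero even over $F((y))\supset K$. In particular, every cubic form in ten variables over $K$ has a non-trivial zero, while some cubic form in nine variables has none.

Base points cannot be avoided, however large the number of variables. Consider
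$$G=\sum_{j=0}^{n-1}p^{\,j}y^{\,n-1-j}X_j^d+p^M G_1,$$
where $n>d^2$, $M\ge n$ and $G_1$ is any form of degree $d$ over $A$. For $M$ large the discriminant of $G$ is non-zero, since it is congruent modulo $p^M$ to that of the diagonal part. Thus $G$ has a non-zero solution $\mathbf x\in A^n$.

Let $\mathfrak m=(p,y)$. The monomials $p^jy^{n-1-j}$ are linearly independent in $\mathfrak m^{n-1}/\mathfrak m^n$. Reducing $G(\mathbf x)=0$ modulo $\mathfrak m^n$, we see that all coordinates of every solution lie in $\mathfrak m$.
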